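\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\mathcal O}
\newcommand{\Kb}{\mathcal K}
\newcommand{\Res}{\mathcal R}

\title{Frequency averaging and the high frequency bound for the total cross section of an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean of the total cross section of a Lipschitz obstacle over an interval $(k-\alpha(k),k+\alpha(k))$ is known to be at most four geometrical cross sections in the limit $k\to\infty$, provided that $\alpha(k)$ decays no faster than a power of $k$. We prove that this bound holds for all Lipschitz obstacles if and only if $\ln\alpha(k)=o(k)$. In particular, the averaging cannot be removed: there are piecewise smooth obstacles whose total cross section exceeds any prescribed multiple of the geometrical one along a sequence $k\to\infty$.
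\end{abstract}

\section{Introduction}

\textbf{The total cross section and its averages.} Let $\Ob\subset\R^3$ be a compact obstacle with a Lipschitz boundary and a connected exterior $\Omega$. We write $x=(x',z)$, $x'\in\R^2$, and $P=P_k=\Delta+k^2$, $k>0$. An incident field, i.e., a solution $\Phi$ of $P\Phi=0$ in $\R^3$, determines a scattered field $u$. This is the outgoing solution of $Pu=0$ in $\Omega$ for which $\Phi+u$ satisfies the homogeneous Dirichlet or Neumann condition on $\partial\Omega$. We have
\[
u(x)=\frac{e^{ik|x|}}{|x|}\,u_\infty\Big(\frac{x}{|x|}\Big)+O(|x|^{-2}),\qquad |x|\to\infty ,
\]
and we put $\sigma_\Phi=\|u_\infty\|^2_{L_2(S^2)}$. For $\Phi=e^{ikz}$ this number is the \emph{total cross section} $\sigma(k)$. The \emph{geometrical cross section} $\Theta$ is the area of the shadow of $\Ob$, i.e., of its projection onto the plane $z=0$. Denote
\[
\overline\sigma(k,\alpha)=\frac1{2\alpha}\int_{k-\alpha}^{k+\alpha}\sigma(k')\,dk' .
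\]

For smooth strictly convex obstacles, $\sigma(k)\to2\Theta$ \cite{MT}. Lakshtanov, Sleeman and Vainberg \cite{LSV} found an obstacle with $\sigma(k)\to4\Theta$ along a sequence. Lakshtanov and Vainberg \cite[Theorem 4]{LV} then proved that $\limsup\sigma(k)\le4\Theta$ for smooth non-trapping obstacles, and that
\begin{equation}\label{main}
\limsup_{k\to\infty}\overline\sigma(k,\alpha(k))\le4\Theta
\end{equation}
for all Lipschitz obstacles if $k^{-m}<\alpha(k)<\alpha_0$ for some $m,\alpha_0$. This leaves open how short the intervals may be, and whether averaging is needed at all. We answer both questions.

\textbf{Upper bound.} The first result says that the excess of $\sigma$ over $4\Theta+\varepsilon$ has an exponentially small integral.

\begin{theorem}\label{T1}
For any Lipschitz obstacle, either boundary condition and any $\varepsilon>0$, there are $c,C>0$ such that
\[
\int_K^\infty\big(\sigma(k)-4\Theta-\varepsilon\big)_+\,dk\le Ce^{-cK},\qquad K\ge1 .
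\]
\end{theorem}

\textbf{Obstacles with large cross sections.} Fix a convex body of revolution $\Kb\subset\{z\le0\}$ about the $z$-axis whose boundary is $C^\infty$ and contains a disc in the plane $z=0$.

\begin{theorem}\label{T2}
For each $M>0$ there is $c_1>0$ with the following property. For any sequences $k_n\to\infty$ and $0<\alpha_n\le e^{-c_1k_n}$, there is a Lipschitz obstacle $\Ob\subset\Kb$ with the same shadow as $\Kb$ such that, for the Dirichlet condition,
\[
\overline\sigma(k_n,\alpha_n)>M\quad\text{for infinitely many }n .
\]
In particular, $\limsup_{k\to\infty}\sigma(k)\ge M$. The boundary of $\Ob$ is $C^\infty$ except for finitely many circular edges, where two faces meet at a right angle.
\end{theorem}

Together these theorems give the exact range of validity of (\ref{main}).

\begin{theorem}\label{T3}
Let $0<\alpha(k)\le\alpha_0$. Inequality (\ref{main}) holds for all Lipschitz obstacles if and only if $\ln\alpha(k)=o(k)$ as $k\to\infty$. If this condition fails, then (\ref{main}) is false for the Dirichlet problem with any constant in place of $4$.
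\end{theorem}

\textbf{Remarks.} 1) The obstacle in Theorem \ref{T2} does not depend on $k$. Its shadow and its diameter are fixed in advance, while $M$ is arbitrary.

2) Our construction uses the edges and the Dirichlet condition. We do not decide whether $\limsup\sigma(k)\le4\Theta$ for all $C^\infty$ obstacles, or for the Neumann problem.

The closest later results that we know concern the cut-off resolvent. It is polynomially bounded outside a set of wave numbers of small measure (\cite{LSW}, see also \cite{CS2}). It can grow arbitrarily fast for non-Lipschitz obstacles \cite{CS1}, and it obeys the non-trapping estimate far from a smooth obstacle \cite{CV}. A large resolvent does not by itself produce a large cross section. For that, the resonance has to act on a wide beam of rays that miss the obstacle.

In the proof of Theorem \ref{T1}, the idea of replacing the plane wave by a beam and using unitarity is taken from \cite{LV}. Bounds for energy averages of cross sections of potentials go back at least to \cite{ES}. The exponential accuracy comes from cut-off functions of Ehrenpreis type \cite[Section 1.4]{H}. The proof of Theorem \ref{T2} uses Carleman estimates in the elementary form of \cite{CV,D}, the interpolation inequality of \cite{LR}, and the classical whispering gallery expansion \cite{BB}. Boundaries have been tuned before to obtain perfect reflection in waveguides at a fixed frequency \cite{CN}, and approximation theorems were used to prescribe zero sets of solutions in \cite{EP}.

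\section{A priori estimates}

The letters $c,C$ denote positive constants independent of $k$. We write $\|\cdot\|_X$ for the norm in $L_2(X)$, and
\[
DV=k|V|+|\nabla V| .
\]

Let $\Res(k)=(-\Delta-k^2-i0)^{-1}$ be the outgoing resolvent in $\Omega$. For an incident field $\Phi=\int_{S^2}e^{ikx\cdot\theta}h(\theta)d\theta$ with $h\in L_2(S^2)$, and for compactly supported $g\in L_2(\Omega)$, the unitarity of the scattering matrix and reciprocity give (see \cite{CK})
\begin{equation}\label{unit}
\sqrt{\sigma_\Phi}\le\frac{4\pi}k\|h\|,\qquad
\int_\Omega(\Phi+u)g\,dx=4\pi\int_{S^2}h(\theta)\,(\Res(k)g)_\infty(-\theta)\,d\theta .
\end{equation}

\begin{lemma}\label{Lspec}
Let $I\subset[1,\infty)$ be an interval of length $\ell\le2$.

1) If $F\in C^1(I;L_2(\Omega))$ and all $F(k)$ are supported in a fixed ball, then
\[
\int_I\|(\Res(k)F(k))_\infty\|^2dk\le\pi\sup_I\big(\|F\|^2+\ell^2\|\partial_kF\|^2\big).
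\]

2) Let $\chi\in C_0^\infty(\mathcal N)$ equal one near $\Ob$, where $\mathcal N$ is an open set. Let $\Phi=\Phi(k)$ be incident fields such that $E=e^{ikz}-\Phi$ is $C^1$ in $k\in I$, and $E$, $\partial_kE$ have norms at most $\delta$ in $H^1(\mathcal N)$. Then
\[
\int_I\big(\sqrt\sigma-\sqrt{\sigma_\Phi}\big)^2dk\le C\delta^2,\qquad C=C(\chi).
\]
\end{lemma}

\textbf{Proof.} Put $T_kF=(\Res(k)F)_\infty$. For a fixed $F$, the Green formula gives $k\|T_kF\|^2=\Im(\Res(k)F,F)$. By Stone's formula, $\int_0^\infty k^2\|T_kF\|^2dk\le\frac\pi2\|F\|^2$. For variable $F$ we have
\[
\|T_kF(k)\|^2\le\frac2\ell\int_I\|T_kF(t)\|^2dt+2\ell\int_I\|T_kF'(t)\|^2dt ,
\]
and integration in $k$ proves 1). The scattered field of $E$ is $-\chi E-\Res(k)[\Delta,\chi]E$, so 2) follows from 1). \qed

\begin{lemma}\label{Lcar}
Let $Q,q$ be smooth real functions on $\Pi=[s_-,s_+]\times[0,\pi]$, and let $\psi=\psi(s)$ be smooth, with
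\begin{equation}\label{sub}
\psi'\ge0,\qquad \partial_s(\psi'^2+Q)>0\quad\text{on }\Pi .
\end{equation}
Then for large $k$ and all real $v(s,t)\in H^2(\Pi)$ that vanish for $t=0,\pi$ and near $s=s_\pm$,
\[
\|e^{k\psi}Dv\|_\Pi\le C\|e^{k\psi}(\Delta+k^2Q+q)v\|_\Pi .
\]
\end{lemma}

\textbf{Proof.} Put $y=e^{k\psi}v$ and $f=e^{k\psi}(\Delta+k^2Q+q)v$. Then
\[
f=\Delta y-2k\psi'y_s+\big(k^2(\psi'^2+Q)+q-k\psi''\big)y .
\]
Multiply by $-2y_s$ and integrate. The Laplacian contributes zero, and so
\[
-2\int fy_s=4k\int\psi'y_s^2+\int\partial_s\big(k^2(\psi'^2+Q)+q-k\psi''\big)y^2\ge ck^2\|y\|^2 .
\]
Multiplication by $y$ gives $\|\nabla y\|\le C(k\|y\|+\|f\|)$. These two inequalities imply $k\|y\|+\|\nabla y\|\le C\|f\|$. \qed

\begin{lemma}\label{LLR}
Let $G\subset\R^3$ be a bounded connected open set, and let $\Gamma$ be a relatively open part of $\partial G$ near which $G$ is a smooth domain. Let $Y\subset G\cup\Gamma$ be compact, and let $B_0\Subset G$ be a ball. There is $C_1$ such that, for large $k$ and all $V\in H^2(G)$ vanishing on $\Gamma$,
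\[
\|DV\|_Y\le e^{C_1k}\big(\|DV\|_{B_0}+\|PV\|_G\big)+e^{-k}\|DV\|_G .
\]
\end{lemma}

\textbf{Proof.} The local interpolation inequalities of Lebeau and Robbiano \cite[Section 3]{LR}, in the interior and at a Dirichlet boundary, give $\vartheta\in(0,1)$ such that
\[
\|y\|_{H^1(Y\times(-1,1))}\le C\|y\|_{H^1(G\times(-2,2))}^{1-\vartheta}\big(\|y\|_{H^1(B_0\times(-1,1))}+\|\Delta y\|_{G\times(-2,2)}\big)^{\vartheta}
\]
for $y\in H^2(G\times(-2,2))$ vanishing on $\Gamma\times(-2,2)$. Take $y=e^{kt}V(x)$, so that $\Delta y=e^{kt}PV$. Then apply Young's inequality with the factor $e^{-4k}$ in front of the norm in $H^1(G\times(-2,2))$. \qed

\section{The upper bound for the cross section}

\textbf{Proof of Theorem \ref{T1}.} We construct a beam that carries almost the same flux as the part of the plane wave hitting the obstacle, and that is exponentially close to the plane wave near $\Ob$. It is enough to consider large $K$.

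Let $\Sigma_\delta$ be the $\delta$-neighborhood of the shadow in $\R^2$. Fix $\delta$ such that $|\Sigma_{4\delta}|\le\Theta+\varepsilon/8$, and $L$ such that $|z|<L$ on $\Ob$. Let $N$ be an even integer. Convolve the indicator function of $\Sigma_{3\delta}$ with $N+3$ copies of a standard mollifier of radius $\delta/(N+3)$. The resulting function $\eta$ equals one on $\Sigma_{2\delta}$, and $\|\eta\|^2\le\Theta+\varepsilon/8$. Its Fourier transform satisfies $|\widehat\eta(\xi)|\le C\min(1,A/|\xi|)^{N+3}$, where $A=C_0N/\delta$ and $C_0$ is an absolute constant. Hence
\begin{equation}\label{ehr}
\int|\xi|^N|\widehat\eta(\xi)|\,d\xi\le CA^{N+2}.
\end{equation}
For a small fixed $\beta>0$ and complex $k$ with $|k-K|\le2$, put
\[
\Phi(x)=\frac1{(2\pi)^2}\int_{|\xi|<\beta K/2}e^{ix'\cdot\xi+iz\sqrt{k^2-|\xi|^2}}\,\widehat\eta(\xi)\,d\xi .
\]
For real $k$, this field has the density $h=(2\pi)^{-2}k^2\theta_3\widehat\eta(k\theta')$ on a cap of $S^2$. Since $d\xi=k^2\theta_3\,d\theta$, we have $\|h\|\le k\|\eta\|/(2\pi)$. By (\ref{unit}),
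\begin{equation}\label{beam}
\sigma_\Phi\le4\Theta+\varepsilon/2 .
\end{equation}

For $|z|\le L$, the function $m(\zeta)=\exp\big(iz(\sqrt{k^2-\zeta}-k)\big)$ is analytic and bounded by $e^{2L\beta^2K}$ in the disc $|\zeta|\le\beta^2K^2$. Let $p$ be its Taylor polynomial of degree $N/2-1$. By the Cauchy inequalities, for all $\xi\in\R^2$,
\[
\big|m(|\xi|^2)\mathbf 1_{|\xi|<\beta K/2}-p(|\xi|^2)\big|\le2e^{2L\beta^2K}\Big(\frac{2|\xi|}{\beta K}\Big)^N .
\]
Moreover, $p(-\Delta_{x'})\eta=1$ on $\Sigma_{2\delta}$. Thus (\ref{ehr}) gives
\[
|\Phi-e^{ikz}|\le CA^2e^{2L\beta^2K}\Big(\frac{2A}{\beta K}\Big)^N\quad\text{on }\Sigma_{2\delta}\times[-L,L].
\]
Let $N$ be the largest even integer not exceeding $\beta\delta K/(2eC_0)$. If $\beta$ is small enough, the right-hand side is $O(e^{-cK})$.

By interior elliptic estimates and the Cauchy inequality in $k$, the hypothesis of part 2) of Lemma \ref{Lspec} holds on $I=[K,K+1]$ with an exponentially small bound. By (\ref{beam}), $(\sigma-4\Theta-\varepsilon)_+\le C(\sqrt\sigma-\sqrt{\sigma_\Phi})^2$. So the integral of the excess over $[K,K+1]$ is $O(e^{-cK})$. Summation over unit intervals completes the proof. \qed

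\section{Obstacles with large cross sections}

We begin with the plan. The cross section is large if there is a solution of $PU=0$ that vanishes on $\partial\Omega$ and is close at infinity to the field $W$ of a wide planar source. We cut many small chambers inside $\Kb$ and join them to the exterior by thin channels. A Carleman estimate shows that $W$ can be approximately continued into the chambers, where it may become exponentially large. It also shows that each chamber can hold a still larger whispering gallery wave that is almost invisible from outside. The sum of these fields vanishes on a surface very close to the curved wall of each chamber, and we move the wall to that surface. The displacement tends to zero in $C^\infty$ as $k\to\infty$, so Baire's theorem gives one obstacle that works for infinitely many $k$.

All sets, and all functions until Lemma \ref{Llow}, are axisymmetric. We use the coordinate $\zeta=\rho+iz$, $\rho=|x'|$, in the meridian half-plane, and identify planar sets with the solids they generate. We have
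\[
\rho^{1/2}PV=P_2(\rho^{1/2}V),\qquad P_2=\partial_\rho^2+\partial_z^2+k^2+\frac1{4\rho^2}.
\]
If $\zeta=f(s+it)$ is conformal, then $|f'|^2P_2=\Delta_{s,t}+k^2Q+q$ with $Q=|f'|^2$ and $q=Q/(4\rho^2)$. Thus Lemma \ref{Lcar} applies to $P$ in conformal coordinates away from the axis.

\medskip
\textbf{The geometry.} The parameters are chosen in the following order.

1) Take a real radial function $b\in C_0^\infty(\R^2)$ with $\|b\|=1$ and $\int b>\sqrt M$, and put
\begin{equation}\label{W}
W(x)=\int_{\R^2}\frac{\cos k|x-(y',0)|}{4\pi|x-(y',0)|}\,b(y')\,dy',\qquad PW=-b(x')\delta(z).
\end{equation}
Choose $\rho_0>4\ell_0>0$ so that the segment $[\rho_0-4\ell_0,\rho_0+4\ell_0]$ lies in the flat face of $\Kb$. Introduce elliptic coordinates in the half-plane $z\ge0$ by
\[
\zeta=\rho_0+\ell_0\cosh(\tau+it),\qquad \tau\ge0,\quad 0\le t\le\pi .
\]
Choose $R$ so that the ball $|x|<R-1$ contains $\Kb$, the set $\{\tau\le2\}$ and the support of $PW$.

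2) Let $C_1$ be the constant of Lemma \ref{LLR} for
\[
G=\{|x|<R+2\}\setminus(\Kb\cup\{\tau\le\tfrac14\}),\qquad
Y=\overline{\{|x|<R+1\}\setminus(\Kb\cup\{\tau<1\})},
\]
$\Gamma=\partial\Kb\setminus\{\tau\le\frac14\}$ and a ball $B_0\Subset\{\frac14<\tau<\frac12\}$. Put
\[
\varphi=T(e^{-\tau}-e^{-1}),\qquad\text{where } T\ge5(C_1+1),\quad 2T^2e^{-4}>\ell_0^2\sinh4 .
\]
Then $\varphi\ge C_1+1$ on $B_0$, $\varphi\ge0$ for $\tau\le1$, and $\varphi\le0$ for $\tau\ge1$.

3) Divide the focal segment $\{\tau=0\}$ into $J$ intervals of length $d=2\ell_0/J$ with midpoints $p_1,\dots,p_J$. Let $B_j$ and $B_j'$ be the half-discs in $z\ge0$ with center $p_j$ and radii $0.7d$ and $0.9d$. Put
\[
\varepsilon_j=4d+80\,\mathrm{osc}_{B_j'}\varphi .
\]
For $\tau\le2$, the gradient of $\varphi$ is bounded by $C$ times the distance to the foci raised to the power $-1/2$. Hence $\varepsilon_j\le C(d/\min(j,J+1-j))^{1/2}$, and $\sum\varepsilon_j^2\le Cd\ln(1/d)\to0$ as $J\to\infty$.

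Fix $J$ so large that $B_j'\subset\{\tau<1\}$ and that disjoint closed discs with radii $4\varepsilon_j$ fit in the interior of the meridian section of $\Kb$, away from the axis. This is possible: if the discs are placed in the order of decreasing radii, the set of forbidden centers always has area at most $64\pi\sum\varepsilon_j^2$. Denote the centers by $o_j$, and put
\[
H_j=\{|\zeta-o_j|<3\varepsilon_j,\ \Im\zeta<\Im o_j\},\qquad X_j=H_j\cap\{|\zeta-o_j|>\varepsilon_j\}.
\]

4) Join each $p_j$ to $o_j$ by a smooth simple arc through the interior of the section, directed vertically downward near both ends. Take the arcs disjoint from each other and, except at their end points, from the closures of all $H_i$. Thicken each arc to a channel of small width $w$. Round off the four corners at its mouths by a fixed smooth profile scaled by $w$. The width is fixed in Lemma \ref{Lbr}.

Let $\Omega^*$ be the union of the exterior of $\Kb$, the channels and the sets $H_j$. Its boundary consists of the semicircles $|\zeta-o_j|=3\varepsilon_j$ and a smooth remaining part, which we call the \emph{wall}. Put
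\[
\Omega_0=(\Omega^*\cap\{|x|<R+2\})\setminus\textstyle\bigcup X_j .
\]
Let $\mathcal V$ be the space of real axisymmetric $V\in H^2(\Omega^*)$ with bounded support that vanish on the wall and near the semicircles.

\begin{lemma}\label{Lbr}
If $w$ is small enough, there are $m_j>0$ such that, for large $k$ and all $V\in\mathcal V$,
\[
e^{m_jk}\|DV\|_{X_j}+\|DV\|_{B_j}\le C\big(e^{m_jk}\|PV\|_{X_j\cup\Omega_0}+e^{-\varepsilon_jk/40}\|DV\|_{B_j'}\big).
\]
\end{lemma}

\textbf{Proof.} We omit the index $j$. Attach the half-planes $\Im\zeta>0$ and $\Im\zeta<\Im o$ to the two mouths of the channel. If the result overlaps itself, regard it as a surface spread over the plane. It is simply connected and has two smooth boundary curves. Let $\zeta=f(s+it)$ map the strip $0<t<\pi$ conformally onto it, with $s\to-\infty$ at infinity in the first half-plane and $s\to+\infty$ at infinity in the second. We estimate $Q=|f'|^2$ with constants independent of $w$.

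In the second half-plane, for $|\zeta-o|>Cw$, the function $s+it-\log(\zeta-o)-i\pi$ has a bounded imaginary part that vanishes on the boundary. By reflection it is analytic at infinity. So it equals a constant plus $O(w/|\zeta-o|)$, and this expansion can be differentiated. The first half-plane is treated in the same way. Thus, for suitable $s_o,s_p$ and for $r\ge Cw$,
\begin{equation}\label{ends}
\begin{aligned}
|\zeta-o|&=r(1+O(w/r)),&\partial_sQ&=2r^2(1+O(w/r)),&r&=e^{s-s_o},\\
|\zeta-p|&=r(1+O(w/r)),&\partial_sQ&=-2r^2(1+O(w/r)),&r&=e^{s_p-s},
\end{aligned}
\end{equation}
in the second and the first half-plane, respectively. We take $C$ so large that $\partial_sQ>0$ in the first line.

The remaining part of the surface, magnified by the factor $1/w$, has uniformly smooth boundaries, and each of its points is within a bounded distance of both. The harmonic function $t$ equals $0$ on one boundary curve and $\pi$ on the other. Schauder estimates give $|\nabla t|\le C/w$ and $|\nabla^2t|\le C/w^2$. By the Harnack inequality and the Hopf lemma, $\min(t,\pi-t)$ is at least $c/w$ times the distance to the boundary. Koebe's theorem then gives $|\nabla t|\ge c/w$. Since $Q=|\nabla t|^{-2}$, we have $|\partial_sQ|\le Cw^2$ in this part, and $s$ ranges there over an interval of length at most $C/w$.

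Let $s_1<s_2$ correspond to $r=0.85d$ and $r=0.8d$ in the first half-plane. Let $s_3<s_4<s_5$ correspond to $r=0.5\varepsilon$, $0.9\varepsilon$ and $3.5\varepsilon$ in the second. For small $w$, the estimates above give
\[
\int_{s_1}^{s_3}\max_t(-\partial_sQ)_+\,ds<d^2\le\frac{\varepsilon^2}{16},\qquad
\int_{s_3}^{s_4}\min_t\partial_sQ\,ds>\frac{\varepsilon^2}4 .
\]
Also $\partial_sQ>0$ for $s\ge s_3$. We can therefore choose a smooth $\psi$ that satisfies (\ref{sub}) on $[s_1,s_5]$ and has
\[
\psi'=0\ \text{ on }[s_4,s_5],\qquad\psi'(s_3)=\varepsilon/2,\qquad\psi'\ge\varepsilon/4\ \text{ on }[s_1,s_3].
\]
Normalize it by $\psi(s_2)=-\varepsilon/40$. Since $\frac14\ln\frac87>\frac1{40}$, (\ref{ends}) shows that $\psi>0$ on $B$ for small $w$. On $X$, the function $\psi$ equals its maximum $m$.

Extend $V$ by zero from $H$ to the second half-plane. Apply Lemma \ref{Lcar} to $\chi(s)\rho^{1/2}V$, where $\chi=0$ near $s_1$ and $\chi=1$ for $s\ge s_2$. The commutator with $\chi$ is supported in $B'$, at points where $\psi\le-\varepsilon/40$. This gives the statement. \qed

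\medskip
The domain $\Omega^*$ is now fixed. Put
\[
\varphi_j=\max_{\overline{B_j'}}\varphi,\qquad\lambda_j=e^{(m_j+\varphi_j)k},\qquad
\|U\|_*^2=\sup_{r>R+2}\ \frac1r\int_{R+2<|x|<r}U^2dx .
\]

\begin{lemma}\label{Lsolv}
There is $C_2$ with $\lambda_j\le e^{C_2k}$ such that the following holds for large $k$. For each real axisymmetric $F\in L_2$ supported in $Y\cup\bigcup X_j$, there is a real axisymmetric solution $U=U[F]$ of $PU=F$ in $\Omega^*$ that belongs locally to $H^2$ up to the wall, vanishes on the wall, and satisfies
\[
\max_j\lambda_j^{-1}\|U\|_{X_j}+e^{-C_2k}\|U\|_{\Omega_0}+\|U\|_*\le C[F],
\]
where $[F]=\sum_j\lambda_j^{-1}\|F\|_{X_j}+e^{-k}\|F\|_Y$.
\end{lemma}

\textbf{Proof.} Let $\|f\|_{\mathcal B}=\sum_{i\ge0}2^{i/2}\|f\|_{\{2^i<|x|/(R+2)<2^{i+1}\}}$. The dual norm is equivalent to $\|\cdot\|_*$. Take $C_2$ larger than $C_1+1$, $T$ and all $m_j+\varphi_j$. For $V\in\mathcal V$, put
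\[
S=\sum_j\lambda_j\|PV\|_{X_j}+e^{C_2k}\|PV\|_{\Omega_0}+\|PV\|_{\mathcal B},\qquad Z=\|DV\|_Y .
\]
Multiply the inequality of Lemma \ref{Lbr} by $e^{k\varphi_j}$. Since $\varphi\ge\varphi_j-\varepsilon_j/80$ on $B_j'$, we get
\begin{equation}\label{e1}
\lambda_j\|DV\|_{X_j}+\|e^{k\varphi}DV\|_{B_j}\le C\big(S+e^{-\varepsilon_jk/80}\|e^{k\varphi}DV\|_{\{\tau<1\}}\big).
\end{equation}

The half-discs $B_j$ cover $\{\tau\le2\delta\}$ for some $\delta>0$. Use the conformal coordinates $s=-\tau\in[-2,-\delta]$ and $\pi-t$. Here $Q=\ell_0^2(\sinh^2\tau+\sin^2t)$, and $\psi=\varphi$ satisfies (\ref{sub}) by the choice of $T$. The sides $t=0,\pi$ lie on the wall. Lemma \ref{Lcar}, with a cut-off equal to one for $2\delta\le\tau\le1$, gives
\[
\|e^{k\varphi}DV\|_{\{\tau<1\}}\le C\Big(S+Z+\sum_j\|e^{k\varphi}DV\|_{B_j}\Big).
\]
Combine this with (\ref{e1}). For large $k$ the last term of (\ref{e1}) is absorbed, and
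\begin{equation}\label{e2}
\sum_j\lambda_j\|DV\|_{X_j}+\|e^{k\varphi}DV\|_{\{\tau<1\}}\le C(S+Z).
\end{equation}

Let $\chi_0$ be a radial cut-off equal to one for $|x|\le R$ and to zero for $|x|\ge R+1$. The free resolvent estimate \cite{AH} states that
\[
\|DV'\|_{\{|x|<R+2\}}\le C\big(\|PV'\|_{\{|x|<R+2\}}+\|PV'\|_{\mathcal B}\big),\qquad k\ge1,
\]
for compactly supported $V'\in H^2(\R^3)$. With $V'=(1-\chi_0)V$, it bounds $\|DV\|_{\{R+1<|x|<R+2\}}$ by $C(S+Z)$. Together with (\ref{e2}), this gives
\[
\|DV\|_G\le C(S+Z),\qquad\|DV\|_{B_0}\le Ce^{-(C_1+1)k}(S+Z).
\]
Also $\|PV\|_G\le e^{-(C_1+1)k}S$. Lemma \ref{LLR} now yields $Z\le Ce^{-k}(S+Z)$. Consequently
\[
\sum_j\lambda_j\|V\|_{X_j}+e^k\|V\|_Y\le CS,\qquad\text{and so}\qquad\Big|\int FV\Big|\le C[F]\,S .
\]
By the Hahn--Banach theorem, there is an axisymmetric $U$ with the stated bounds such that $\int U\,PV=\int FV$ for all $V\in\mathcal V$. By averaging over rotations, the identity holds without the symmetry assumption on $V$. Elliptic regularity for such weak solutions of the Dirichlet problem gives the remaining assertions. \qed

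\medskip
\textbf{The chambers.} Let $\mathcal G$ be the set of tuples $\gamma=(\gamma_1,\dots,\gamma_J)$ of closed curves
\[
\gamma_j:\quad|\zeta-o_j|=\varepsilon_j\big(2+f_j(\arg(\zeta-o_j))\big),
\]
where the $f_j$ are smooth, even and $2\pi$-periodic, and $\|f_j\|_{C^2}<1/100$. It is an open subset of a Fr\'echet space. Each $\gamma_j$ has positive curvature and is symmetric about the line $\Im\zeta=\Im o_j$. The words \emph{even} and \emph{odd} below refer to the reflection in this line, which preserves $P_2$.

Let $\Omega(\gamma)$ be obtained from $\Omega^*$ by replacing each $H_j$ with its part inside $\gamma_j$. The complement of $\Omega(\gamma)$ is an obstacle contained in $\Kb$. It has the same shadow as $\Kb$, since the lower surface of $\Kb$ is untouched. Its boundary is smooth except for $2J$ right-angled circular edges.

We call a family of functions \emph{tame} if each of its derivatives is bounded by a power of $k$, and \emph{negligible} if each of its derivatives is $O(k^{-\infty})$. Near a closed curve we use the arc length $s$, measured from a point on the symmetry line, and the distance $n$ to the curve, positive inside.

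\begin{lemma}\label{Lwg}
Let $\gamma\in\mathcal G$. For each $j$ and all large $k$, there are a dilation $\gamma_j^k$ of $\gamma_j$ about $o_j$ by a factor $1+O(k^{-1/2})$ and a real odd uniformly bounded function $v_j\in C_0^\infty(\{\varepsilon_j<|\zeta-o_j|<3\varepsilon_j\})$ with the following properties, in the coordinates of $\gamma_j^k$.

1) $P_2v_j$ is negligible inside $\gamma_j^k$ and within distance $k^{-2/3}$ of it.

2) For $|n|\le1/k$, we have $v_j=nA\sin\omega$. Here $A>0$ is even, $\omega$ is an odd phase defined modulo $2\pi$, $\partial_s\omega=k(1+o(1))$, and $A$, $1/A$, $\omega$ are tame.
\end{lemma}

\textbf{Proof.} Put $h=k^{-1/3}$ and $\nu=n/h^2$. Let $\kappa(s)>0$ be the curvature, and $g=1-h^2\kappa\nu$. We look for a solution $\exp(i\int_0^s\mu\,ds)\,a(s,\nu)$ of the form
\[
\mu\sim h^{-3}+\sum_{m\ge-1}h^m\mu_m(s),\qquad a\sim\sum_{m\ge0}h^ma_m(s,\nu).
\]
The coefficients must be periodic in $s$. The $a_m$ must vanish at $\nu=0$ and be smooth for $\nu\ge-2$, with all derivatives rapidly decreasing as $\nu\to+\infty$. The equation is
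\[
\Big[h^4\big(g^{-1}(\partial_s+i\mu)\big)^2+g^{-1}\partial_\nu g\,\partial_\nu+h^{-2}+\frac{h^4}{4\rho^2}\Big]a\sim0 .
\]
Its leading term is $La_0=0$, where $L=\partial_\nu^2-2\kappa\nu-2\mu_{-1}$. Let $-t_1$ be the first zero of the Airy function. Take $\mu_{-1}=-\frac12t_1(2\kappa)^{2/3}$, and let $a_0$ be the positive multiple of $\mathrm{Ai}((2\kappa)^{1/3}\nu-t_1)$ with unit norm in $L_2(0,\infty)$.

The term of order $h^{m+1}$, $m\ge0$, has the form $La_{m+1}=2\mu_ma_0+f_m$. Here $f_m$ is rapidly decreasing and is determined by the preceding coefficients. The Dirichlet operator $L$ on the half-line has discrete spectrum, and its kernel is spanned by $a_0$. So this equation determines $\mu_m$ and $a_{m+1}\perp a_0$ uniquely. The differential equation continues $a_{m+1}$ to $\nu\ge-2$.

By uniqueness and symmetry, the coefficients satisfy $\mu_m(-s)=\overline{\mu_m(s)}$ and $a_m(-s,\nu)=\overline{a_m(s,\nu)}$. Take Borel sums that preserve these relations and the condition $a(s,0)=0$, and that depend continuously on the dilation factor. Then $\oint\mu\,ds$ is real and equals $k$ times the length of the curve, plus $O(k^{1/3})$. By the intermediate value theorem, it belongs to $2\pi\mathbb Z$ for some factor within $k^{-1/2}$ of one. For this factor the solution is periodic in $s$.

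Let $v_j$ be its imaginary part, multiplied by a tame cut-off in $n$ that equals one on $[-k^{-2/3},\varepsilon_j/4]$ and is supported in $(-2k^{-2/3},\varepsilon_j/2)$. Property 1) follows from the rapid decay in $\nu$. For $|n|\le1/k$, we have $a/\nu=\partial_\nu a_0(s,0)+O(h)$ with $\partial_\nu a_0(s,0)>0$. This gives 2), with $\omega=\Re\int_0^s\mu\,ds+\arg(a/\nu)$. \qed

\begin{lemma}\label{Ltune}
Put $C_3=C_2+1$, and let $\gamma\in\mathcal G$. For all large $k$ there are $\gamma(k)\in\mathcal G$ and a real solution $U$ of $PU=0$ in $\Omega(\gamma(k))$, locally in $H^1$ up to the boundary and vanishing on it, such that
\[
\gamma(k)\to\gamma,\qquad\|U\|_{\Omega(\gamma(k))\cap\{|x|<R+2\}}\le e^{C_3k},\qquad\|U-W\|_*=O(k^{-\infty}).
\]
\end{lemma}

\textbf{Proof.} For a function $U$ on $\Omega^*$, let $\widetilde U$ denote the odd extension of $\lambda_j^{-1}\rho^{1/2}U$ from $X_j$ to the full annulus, for each $j$. Put $\eta=k^{-7}$. By the \emph{strips} we mean the sets $|n|\le\eta/4$ around the curves $\gamma_j^k$.

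\emph{Step 1. An exact solution that almost vanishes on the curves.} Let $\chi_j$ be a tame even cut-off that equals one inside $\gamma_j^k$ and within distance $k^{-2/3}/2$ of it, and vanishes outside at distances greater than $k^{-2/3}$. With $\chi_0$ as above and with $v_j$ restricted to $X_j$, put
\[
F=-[\Delta,\chi_0]W+\sum_j\lambda_j\rho^{-1/2}\chi_jP_2v_j,
\]
\[
U_0=(1-\chi_0)W+\sum_j\lambda_j\rho^{-1/2}v_j-U[F].
\]
The first term of $F$ is $O(k)$ and is supported in $Y$. Hence $[F]=O(k^{-\infty})$ by Lemma \ref{Lwg}. The function $U_0$ vanishes on the wall. It solves $PU_0=0$ in $\Omega^*$, except at points lying outside some $\gamma_j^k$, in $X_j$, at distance at least $k^{-2/3}/2$ from the curve. By Lemma \ref{Lsolv} and interior estimates for the odd extension, $\widetilde U_0-v_j$ is negligible in the strips. Also $\|U_0-W\|_*=O(k^{-\infty})$.

\emph{Step 2. Correctors.} The function $n\sin\omega$ has saddles at the points of $\gamma_j^k$ where $\omega\in\pi\mathbb Z$. Let $\zeta_i$, $i\ge1$, be the saddles strictly below the symmetry lines, for all $j$ together. There are $O(k)$ of them, at distances at least $c/k$ from each other and from the symmetry lines.

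Let $\zeta_i\in\gamma_j^k$, let $e_i\in\mathbb C$ be the outer unit normal there, and put $\zeta_i'=\zeta_i+\eta e_i$. Subtract from the harmonic function $\Re\big(\eta e_i/(\zeta_i'-\zeta)\big)$ its mirror image. Multiply the difference by a fixed even cut-off that is supported in the annulus and equals one for $1.5\varepsilon_j\le|\zeta-o_j|\le2.5\varepsilon_j$. Call the result $y_i$. Let $f_i=P_2y_i$ at distances greater than $\eta/2$ from $\zeta_i'$ and its mirror image, and $f_i=0$ elsewhere. Then
\[
\|f_i\|\le Ck^2\eta\sqrt{\ln(1/\eta)}=O(k^{-4}).
\]
Restricting $y_i$ and $f_i$ to $X_j$, put
\[
U_i=\lambda_j\rho^{-1/2}y_i-U[\lambda_j\rho^{-1/2}f_i].
\]
This function vanishes on the wall and solves $PU_i=0$ outside the disc $|\zeta-\zeta_i'|\le\eta/2$.

By Lemma \ref{Lsolv} and interior estimates, the contribution of the second term to $\widetilde U_i$ is $O(k^{-2})$ in $H^2$ near all the curves, and hence uniformly there. Since $y_i(\zeta_l)=\delta_{il}+O(\eta k)$, we get
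\begin{equation}\label{diag}
\widetilde U_i(\zeta_l)=\delta_{il}+O(k^{-2}).
\end{equation}
Interior estimates on discs of radius $\eta/8$ show that the $\widetilde U_i$ are tame in the strips, uniformly in $i$.

\emph{Step 3. Making the saddle values zero.} Put $U=U_0+\sum c_iU_i$ with real $c_i$. In the strips, use $(\omega,n)$ as coordinates. This change of variables and its inverse are tame. We have
\[
\mathcal U:=\widetilde U/A=n\sin\omega+r_0+\sum c_ir_i,
\]
where $r_0$ is negligible and the $r_i$ are tame. Choose a positive $\delta=O(k^{-\infty})$ such that $\|r_0\|_{C^2}\le\delta$ and $|\widetilde U_0(\zeta_i)|\le\delta/2$ for all $i$.

Let $\max|c_i|\le\delta$. Then $\mathcal U-n\sin\omega$ is negligible. So near each saddle, $\mathcal U$ has a unique critical point. It lies at distance $O(k^{-\infty})$ from the saddle and depends continuously on $(c_i)$. Let $\Psi_i$ be the critical value near $\zeta_i$, multiplied by $A(\zeta_i)$. By Taylor's formula and (\ref{diag}), for some fixed $N$,
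\[
\Psi_i=\widetilde U(\zeta_i)+O(k^N\delta^2)=\widetilde U_0(\zeta_i)+c_i+O(\delta/k).
\]
Thus $(c_i)\mapsto(c_i-\Psi_i)$ maps the cube $\max|c_i|\le\delta$ into itself. By Brouwer's theorem, we can choose $(c_i)$ so that all $\Psi_i=0$.

Since $\mathcal U$ is odd, the critical values above the symmetry lines vanish too. The critical points near the saddles on the symmetry lines lie on these lines by uniqueness. So the corresponding values also vanish.

\emph{Step 4. The zero curves.} Let $(\omega_*,n_*)$ be one of these critical points. Both $\mathcal U$ and its gradient vanish there. Therefore
\[
\frac{\mathcal U(\omega_*+\xi,n_*+\xi y)}{\xi^2}=\int_0^1(1-t)\big(\mathcal U_{\omega\omega}+2y\,\mathcal U_{\omega n}+y^2\mathcal U_{nn}\big)(\omega_*+t\xi,n_*+t\xi y)\,dt .
\]
For $|\xi|\le2$ and $|y|\le\eta/16$, this function is smooth and differs from $\pm y\,\xi^{-1}\sin\xi$ by a negligible function. By the implicit function theorem, it vanishes on a unique graph $y=y(\xi)$, and $y(\xi)$ is negligible. This gives a smooth arc $n=n_*+\xi y(\xi)$ on which $\mathcal U=0$.

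The arcs of neighboring saddles overlap at points where $|\sin\omega|>1/2$. There $\mathcal U$ is strictly monotone in $n$, so the arcs coincide. They form smooth closed curves, which are symmetric by uniqueness and are negligible normal perturbations of the $\gamma_j^k$. Let $\gamma(k)$ be the tuple of these curves. Then $\gamma(k)\to\gamma$, and $U$ is a solution of the homogeneous Dirichlet problem in $\Omega(\gamma(k))$. The bounds for $U$ follow from Lemma \ref{Lsolv} and $c_i=O(k^{-\infty})$. \qed

\medskip
The constant $C_3$ does not depend on $\gamma$. We put $c_1=4C_3+4$.

\begin{lemma}\label{Llow}
Let $\gamma\in\mathcal G$. For all large $k$ and all $0<\alpha\le e^{-c_1k}$, the Dirichlet problem in $\Omega(\gamma(k))$ has $\overline\sigma(k,\alpha)>M$.
\end{lemma}

\textbf{Proof.} Let $k'\in I=[k-\alpha,k+\alpha]$. All $o(1)$ terms below are uniform in $k'$ and $\alpha$. Let $\chi_1$ be a cut-off equal to one for $|x|\le R+3$ and to zero for $|x|\ge R+4$. With $U$ from Lemma \ref{Ltune}, put $U'=\chi_1U+(1-\chi_1)U(k'x/k)$ and
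\[
g=P_{k'}U'=(k'^2-k^2)\chi_1U+[\Delta,\chi_1]\big(U-U(k'\,\cdot/k)\big).
\]
On compact subsets of $\{|x|>R+2\}$, the function $W$ is tame and $U-W$ is negligible. Hence $\|\partial_{k'}g\|\le Cke^{C_3k}$, and $g=0$ for $k'=k$. By Lemma \ref{Lspec},
\begin{equation}\label{gav}
\frac1{2\alpha}\int_I\|(\Res(k')g)_\infty\|^2dk'\le C\alpha k^2e^{2C_3k}\le C\alpha^{1/2}.
\end{equation}

Let $\Phi$ be the sum of the terms with $l\le N$ in the expansion
\[
e^{ik'z}=\sum_l(2l+1)i^lj_l(k'|x|)P_l(z/|x|)
\]
in spherical Bessel functions and Legendre polynomials. Its density satisfies $\|h\|\le N+1$. Take $N=\lceil C_4\ln(1/\alpha)\rceil$, so that $N\ge C_4c_1k$. Recall that $|j_l(t)|\le t^l/(2l+1)!!$. If $C_4$ is large, then $E=e^{ik'z}-\Phi$ and its first two derivatives are $O(\alpha)$ for $|x|\le R+5$. Since $\partial_{k'}E=x\cdot\nabla E/k'$, Lemma \ref{Lspec} gives
\begin{equation}\label{Eav}
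\frac1{2\alpha}\int_I\big(\sqrt\sigma-\sqrt{\sigma_\Phi}\big)^2dk'\le C\alpha .
\end{equation}

Let $u$ be the scattered field of $\Phi$, and write $\mathcal I(f_1,f_2)=\int_{|x|=r}(f_1\partial_rf_2-f_2\partial_rf_1)\,dS$. Both $\Phi+u$ and $U'$ vanish on the boundary of the obstacle. By the Green formula,
\begin{equation}\label{green}
\mathcal I(\Phi,U')+\mathcal I(u,U')=\int(\Phi+u)g\,dx ,
\end{equation}
and each term on the left is independent of $r\ge R+5$. Taking $r=R+5$ and using (\ref{W}), we find
\[
\mathcal I(\Phi,U')=\mathcal I(e^{ikz},W)+o(1)=-\int b+o(1).
\]

To estimate the second term, we let $r\to\infty$. We have
\[
\lim_{r\to\infty}\int_{|x|=r}\big(|u|^2+k'^{-2}|\partial_ru|^2\big)dS=2\sigma_\Phi ,
\]
\[
\lim_{r\to\infty}\int_{|x|=r}\big(k^2W^2+|\partial_rW|^2\big)dS=\frac{k^2}{(4\pi)^2}\int_{S^2}|\widehat b(k\theta')|^2d\theta=\frac{\|b\|^2}2+o(1).
\]
By the Caccioppoli inequality, $r^{-1}\|D(U-W)\|^2_{\{r<|x|<2r\}}\le Ck^2\|U-W\|_*^2=o(1)$ for large $r$. Apply the Cauchy--Schwarz inequality and average over the radii between $r$ and $2r$. Since $\|b\|=1$, this gives $|\mathcal I(u,U')|\le(1+o(1))\sqrt{\sigma_\Phi}$.

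Now (\ref{green}) and (\ref{unit}) imply
\[
\int b\le(1+o(1))\sqrt{\sigma_\Phi(k')}+4\pi(N+1)\|(\Res(k')g)_\infty\|+o(1).
\]
Take the root mean square over $I$. By (\ref{gav}), (\ref{Eav}) and $N^2\alpha^{1/2}\to0$, we get $\int b\le(1+o(1))\overline\sigma(k,\alpha)^{1/2}+o(1)$. It remains to recall that $\int b>\sqrt M$. \qed

\medskip
\textbf{Proof of Theorem \ref{T2}.} The cross section of $\Omega(\gamma)$ is jointly continuous in $k>0$ and $\gamma\in\mathcal G$. Indeed, if $\gamma'$ is close to $\gamma$, then radial stretchings about the points $o_j$ map $\Omega(\gamma)$ onto $\Omega(\gamma')$, and they are $C^1$-close to the identity. Pull back the variational problem in $|x|<R$, with the outgoing Dirichlet-to-Neumann condition on the sphere. This gives a norm continuous family of invertible operators, and the continuity follows.

Let $\mathcal G_m$ be the set of $\gamma\in\mathcal G$ such that $\overline\sigma(k_n,\alpha_n)>M$ for some $n\ge m$. It is open by continuity, and dense by Lemmas \ref{Ltune} and \ref{Llow}. By Baire's theorem, there is $\gamma\in\bigcap_m\mathcal G_m$. The complement of $\Omega(\gamma)$ is the required obstacle. \qed

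\medskip
\textbf{Proof of Theorem \ref{T3}.} By Theorem \ref{T1}, for each $\varepsilon>0$ and large $k$,
\[
\overline\sigma(k,\alpha(k))\le4\Theta+\varepsilon+Ce^{-ck}/\alpha(k).
\]
If $\ln\alpha(k)=o(k)$, the last term tends to zero, and (\ref{main}) follows.

Otherwise, $\alpha(k_n)\le e^{-ck_n}$ for some $c>0$ and some sequence $k_n\to\infty$. Let $M$ be any multiple of the geometrical cross section of $\Kb$, let $c_1$ be given by Theorem \ref{T2}, and put $t=\min(1,c/c_1)$. Then $t\alpha(k_n)\le e^{-c_1tk_n}$. Apply Theorem \ref{T2} to the sequences $tk_n$ and $t\alpha(k_n)$, and let $\Ob$ be the resulting obstacle. The obstacle $t\Ob$ has total cross section $t^2\sigma(tk)$ and geometrical cross section $t^2\Theta$. For it, the left-hand side of (\ref{main}) is at least $M/\Theta$ geometrical cross sections. \qed

\end{document}
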